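\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\uN}{u_{\mathcal{N}}}
\newcommand{\IN}{\mathcal{I}_{\mathcal{N}}}
\newcommand{\AN}{\mathcal{A}_{\mathcal{N}}}

\begin{document}

\title{Positive solutions of an indefinite sublinear Robin problem:\\ a short proof of the local and global exactness results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
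We revisit the problem
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \text{in }\Omega,\\
u\geq0 & \text{in }\Omega,\\
\partial_{\nu}u=\alpha u & \text{on }\bO,
\end{cases}
\leqno{(P_{\alpha})}
\]
where $a$ changes sign and $0<q<1$. When $(P_0)$ has a positive solution, Kaufmann, Ramos Quoirin and Umezu showed that the positive solutions with $\alpha\geq0$ include a minimal branch with a turning point, a branch coming from infinity at $\alpha=0$, and a continuum joining the two. We give a short, self-contained proof of this theorem and of their global exactness result. It rests on an identity for the geometric mean of two solutions and on a rescaling by the boundary mean. Two of the original hypotheses on $a$ are not needed.
\end{abstract}

\section{Introduction}

This note concerns the indefinite sublinear problem
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \text{in }\Omega,\\
u\geq0 & \text{in }\Omega,\\
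\partial_{\nu}u=\alpha u & \text{on }\bO,
\end{cases}
\leqno{(P_{\alpha})}
\]
posed in a bounded smooth domain $\Omega\subset\R^N$, $N\geq1$, with exterior unit normal $\nu$. The weight $a\in C^{\theta}(\Ob)$, $0<\theta<1$, takes both signs, and the parameters satisfy $0<q<1$ and $\alpha\geq0$.

Solutions are classical, that is, of class $C^{2+r}(\Ob)$ for some $r\in(0,1)$. A nontrivial solution may vanish somewhere, and we reserve the word \textit{positive} for elements of
\[
\Po:=\{u\in C(\Ob):\ \min_{\Ob}u>0\}.
\]
We write $u<v$ when $v-u\in\Po$; \textit{increasing} and \textit{decreasing} refer to this order. Positive solutions belong to $X:=C^{2+\theta}(\Ob)$ by Schauder theory, and our object of study is
\[
\cS:=\{(\alpha,u)\in[0,\infty)\times X:\ u\text{ is a positive solution of }(P_\alpha)\}.
\]
As in \cite{II}, we put $\Omega_+^a:=\{x\in\Omega:a(x)>0\}$ and
\begin{align*}
\IN&:=\{q\in(0,1):\ (P_0)\text{ has a positive solution}\},\\
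\AN&:=\{q\in(0,1):\ \text{all nontrivial solutions of $(P_0)$ are positive}\}.
\end{align*}

Bandle, Pozio and Tesei \cite{BPT} proved that $(P_0)$ has at most one positive solution, which we denote by $\uN$, and that its existence requires
\[
\int_\Omega a<0.\leqno{({\bf A.0})}
\]
Both facts are reproved below. Under $(A.0)$, Chabrowski and Tintarev \cite{CT} found two nontrivial solutions for small $\alpha>0$. Kaufmann, Ramos Quoirin and Umezu then described the solution set in \cite{I} for $q\in\AN$, and in \cite{II} for $q\in\IN$. The three theorems below contain Theorems 1.1--1.3 of \cite{II}, in the same order. The second is the main one, and our purpose is to give it a simpler proof.

\begin{theorem}\label{t1}
Let $u$ be a solution of $(P_\alpha)$ with $u>0$ in $\Omega_+^a$. Then $(A.0)$ holds. If moreover $q\in\IN$, then $u\geq\uN$, so that $u$ is positive.
\end{theorem}

For $q\in\IN$ let
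\[
\alpha_s:=\sup\{\alpha\geq0:\ (P_\alpha)\text{ has a positive solution}\}.
\]

\begin{theorem}\label{t2}
Let $(A.0)$ hold and $q\in\IN$. Then $0<\alpha_s<\infty$, and:
\begin{enumerate}
\item $\cS$ contains a curve $\cC_1=\{(\alpha,u_{1,\alpha}):0\leq\alpha\leq\alpha_s\}$ starting at $u_{1,0}=\uN$. The map $\alpha\mapsto u_{1,\alpha}\in X$ is continuous and increasing on $[0,\alpha_s]$ and $C^\infty$ on $[0,\alpha_s)$. Problem $(P_{\alpha_s})$ has no positive solution other than $u_{1,\alpha_s}$. The curve $\cC_1$ extends past $(\alpha_s,u_{1,\alpha_s})$ to a $C^\infty$ curve $\cC_1'\subset\cS$, which turns to the left at that point.

\item For some $\overline\alpha\in(0,\alpha_s)$, $\cS$ contains a curve $\cC_2=\{(\alpha,u_{2,\alpha}):0<\alpha\leq\overline\alpha\}$ such that $\alpha\mapsto u_{2,\alpha}\in X$ is $C^\infty$ and decreasing, and $\min_{\Ob}u_{2,\alpha}\to\infty$ as $\alpha\to0^+$. Furthermore:
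\begin{enumerate}
\item near each interior point of $\cC_1'\cup\cC_2$ there are no solutions besides those on $\cC_1'\cup\cC_2$;
\item $u_{1,\alpha}<u_{2,\alpha}$ for $0<\alpha\leq\overline\alpha$, and for small $\alpha>0$ there is no third positive solution.
\end{enumerate}

\item A single connected component $\cC_*$ of $\cS$ contains both $\cC_1'$ and $\cC_2$.
\end{enumerate}
\end{theorem}

The global result involves the first nonzero Steklov eigenvalue of $\Omega$,
\begin{equation}\label{steklov}
\sigma_2:=\min\left\{\int_\Omega|\nabla\psi|^2:\ \psi\in H^1(\Omega),\ \int_{\bO}\psi=0,\ \int_{\bO}\psi^2=1\right\}.
\end{equation}

\begin{theorem}\label{t3}
Let $(A.0)$ hold and $q\in\IN$. Then $(P_\alpha)$ has exactly two positive solutions for $0<\alpha<\min\{\alpha_s,\sigma_2\}$. Suppose in addition that $\alpha_s\leq\sigma_2$, which is the case whenever
\begin{equation}\label{hip}
\frac{-\int_\Omega a}{\int_{\bO}\uN^{1-q}}\leq\sigma_2 .
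\end{equation}
Then:
\begin{enumerate}
\item $\cS$ is a single $C^\infty$ curve prolonging $\cC_1'$. Its upper part $\cS\setminus\cC_1$ is a graph over $(0,\alpha_s)$ and contains $\cC_2$.
\item If $\bO\subseteq\partial\Omega_+^a$ and $q\in\AN$, this curve contains every nontrivial solution.
\end{enumerate}
\end{theorem}

\begin{rem}\strut
\begin{enumerate}
\item The propositions in Section \ref{s3} also give the finer assertions of \cite[Theorem 3.4]{II} on minimality, stability, the turning point and the number of solutions.
\item In \cite{II} the set $\Omega_+^a$ is required to have finitely many components, all smooth. For Theorem \ref{t2}(iii) it is also assumed there that $0\not\equiv a\geq0$ in a smooth subdomain $D$ with $|\partial D\cap\bO|>0$. We use neither condition. For uniqueness at $\alpha=0$, the first one was already removed in \cite{KRU}.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{t2} in \cite{II} draws on \cite{I} for a priori bounds, a Lyapunov--Schmidt reduction and a global bifurcation argument. It also uses a sub- and supersolution theorem that produces stable solutions, the exchange of stability principle, and an argument that follows a hypothetical second stable branch back to $\alpha=0$. We replace these steps by two observations.

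First, if $u$ and $v$ are positive solutions and $v$ has the larger parameter, then $u^qv^{1-q}-u$ is a supersolution of the problem linearized at $u$. This one fact gives minimality, monotonicity, uniqueness of the stable solution and uniqueness at $\alpha_s$. The identity behind it also gives the direction of the turn. Second, dividing $u$ by its mean over $\bO$ turns the problem into an equation $z=\lambda T(z)$, in which the point at infinity becomes the regular point $(0,0)$. The implicit function theorem (IFT) at that point gives $\cC_2$, and the Leray--Schauder continuum through it gives $\cC_*$.

Several ingredients have a history. Comparing solutions through $u^{1-q}$ is the method of the uniqueness proofs in \cite{BPT,DS}. The formula for the Laplacian of a geometric mean underlies the supersolution construction for linear operators, see \cite[Lemma 5.1]{DFP}, and the case $v\equiv1$ of our identity is the computation in \cite[Lemma 2.5]{I}. Once the identity is available, the lower branch is handled by the classical scheme for convex nonlinearities \cite{Am,CR75}, although $a(x)u^q$ is neither convex nor concave. The rescaling is a variant of the one in \cite{CT,I}, where the factor is a power of $\alpha$. The a priori estimates are versions of \cite[Propositions 3.2 and 3.4]{I}.

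Apart from the inverse and implicit function theorems and linear elliptic theory \cite{ADN,GT}, the proof of Theorem \ref{t2} quotes only the following form of the Leray--Schauder continuation theorem \cite[Theorem 3.2]{Ra}.

\medskip
\noindent\textbf{Theorem A.} \textit{Let $E$ be a real Banach space, and let $T:E\to E$ be continuous and map bounded sets to relatively compact sets. Then the set $\{(\lambda,z)\in[0,\infty)\times E:z=\lambda T(z)\}$ has an unbounded connected subset containing $(0,0)$.}
\medskip

Section \ref{s2} contains the identity and the resulting comparison principle. We prove Theorems \ref{t1} and \ref{t2} in Section \ref{s3}, and Theorem \ref{t3} in Section \ref{s4}.

\section{The linearized problem}\label{s2}

Positive solutions are the zeros of the $C^\infty$ map
\[
F(\alpha,u):=(-\Delta u-au^q,\ \partial_\nu u-\alpha u)
\]
from $\R\times(X\cap\Po)$ to $Y:=C^\theta(\Ob)\times C^{1+\theta}(\bO)$. At a point $(\alpha,u)\in\cS$ we have $F_u=(\cL,\cB)$, where
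\[
\cL\psi:=-\Delta\psi-qau^{q-1}\psi,\qquad \cB\psi:=\partial_\nu\psi-\alpha\psi .
\]
This is a Fredholm operator of index zero. If its kernel is trivial we call $(\alpha,u)$ \textit{nondegenerate}; by the IFT, the nearby zeros of $F$ then form the graph of a $C^\infty$ function of $\alpha$.

The associated quadratic form on $H^1(\Omega)$ is
\[
Q(\psi):=\int_\Omega|\nabla\psi|^2-\alpha\int_{\bO}\psi^2-q\int_\Omega au^{q-1}\psi^2 .
\]
The first eigenvalue $\gamma_1=\gamma_1(\alpha,u):=\min_{\|\psi\|_2=1}Q(\psi)$ is simple and depends continuously on $(\alpha,u)$. It has an eigenfunction $\phi_1\in X\cap\Po$ with $\|\phi_1\|_2=1$. The solution $u$ is called \textit{asymptotically stable} if $\gamma_1>0$, and \textit{unstable} if $\gamma_1<0$.

For $\psi\in C^2(\Ob)$ and $\psi^{\pm}:=\max\{\pm\psi,0\}$, integration by parts gives
\begin{gather}
\gamma_1\int_\Omega\phi_1\psi=\int_\Omega\phi_1\cL\psi+\int_{\bO}\phi_1\cB\psi,\label{green}\\
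\gamma_1\|\psi^-\|_2^2\leq Q(\psi^-)=-\int_\Omega\psi^-\cL\psi-\int_{\bO}\psi^-\cB\psi.\label{neg}
\end{gather}

\begin{prop}\label{identity}
Let $(\alpha,u)\in\cS$, $v\in C^2(\Ob)\cap\Po$ and $h:=u^qv^{1-q}$. Then
\begin{equation}\label{id}
\cL h=(1-q)h\left(\frac{-\Delta v}{v}+q\left|\nabla\log\frac vu\right|^2\right),\qquad
\cB h=(1-q)h\left(\frac{\partial_\nu v}{v}-\alpha\right).
\end{equation}
In particular $\cL u=(1-q)au^q$ and $\cB u=0$. If $(\beta,v)\in\cS$, then
\begin{equation}\label{id2}
\cL(h-u)=q(1-q)h\left|\nabla\log\frac vu\right|^2,\qquad \cB(h-u)=(1-q)(\beta-\alpha)h .
\end{equation}
\end{prop}

\begin{proof}
Put $\xi:=\nabla\log u$ and $\eta:=\nabla\log v$. Then $\nabla\log h=q\xi+(1-q)\eta$, which gives the formula for $\cB h$. Combining $\Delta h/h=\Delta\log h+|\nabla\log h|^2$ with
\[
q|\xi|^2+(1-q)|\eta|^2-|q\xi+(1-q)\eta|^2=q(1-q)|\xi-\eta|^2,
\]
we obtain
\[
\frac{-\Delta h}{h}=q\,\frac{-\Delta u}{u}+(1-q)\frac{-\Delta v}{v}+q(1-q)|\xi-\eta|^2 .
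\]
The first term on the right is $qau^{q-1}$, so \eqref{id} holds. The choice $v=u$ gives $\cL u$ and $\cB u$. If $(\beta,v)\in\cS$ then $-h\Delta v/v=au^q$, and \eqref{id2} follows by subtraction.
\end{proof}

\begin{prop}\label{comp}\strut
\begin{enumerate}
\item Let $(\alpha,u)$ and $(\beta,v)$ be distinct points of $\cS$ with $\alpha\leq\beta$ and $\gamma_1(\alpha,u)\geq0$. Then $\gamma_1(\alpha,u)>0$ and $u<v$.
\item If $q\in\IN$, then $(P_0)$ has exactly one positive solution $\uN$. It is asymptotically stable, and $u\geq\uN$ for all $(\alpha,u)\in\cS$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{id2}, the function $\psi:=u^qv^{1-q}-u$ satisfies $\cL\psi\geq0$ and $\cB\psi\geq0$. These do not both vanish identically. Otherwise $\beta=\alpha$ and $v=cu$ for a constant $c>0$, and the equation gives $c=c^q$, so that $v=u$. Hence the right-hand side of \eqref{green} is positive, which forces $\gamma_1>0$ and $\psi\not\equiv0$. Now \eqref{neg} gives $\psi\geq0$. The strong maximum principle and Hopf's lemma, together with $\cB\psi\geq0$, give $\psi\in\Po$. This means that $u<v$.

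(ii) A positive solution $u$ of $(P_0)$ is not constant, since $a\not\equiv0$. Taking $v\equiv1$ in \eqref{id}, we find that $\cL(u^q)$ is nonnegative and not identically zero, while $\cB(u^q)=0$. So $\gamma_1(0,u)>0$ by \eqref{green}. The other assertions follow from (i).
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s3}

\subsection{Proof of Theorem \ref{t1}}

For $0<\varepsilon\leq1$ put $v:=u+\varepsilon$ and $a_\varepsilon:=a\,(u/v)^q$, so that $-\Delta v=a_\varepsilon v^q$ and $\partial_\nu v\geq0$. Since $u>0$ in $\Omega_+^a$, the functions $(a-a_\varepsilon)^+$ tend to $0$ in $L^2(\Omega)$ as $\varepsilon\to0$. Testing with $v^{-q}$, as in \cite{BPT,II}, we get
\[
\int_\Omega a_\varepsilon\leq-q\int_\Omega(u+1)^{-q-1}|\nabla u|^2 .
\]
The right-hand side is negative because $au^q\not\equiv0$. Letting $\varepsilon\to0$ gives $(A.0)$.

Now let $q\in\IN$, and linearize at $(0,\uN)$, where $\gamma_1>0$. By \eqref{id}, the function $\psi_\varepsilon:=\uN^qv^{1-q}-\uN$ satisfies $\cL\psi_\varepsilon\geq(1-q)\uN^q(a_\varepsilon-a)$ and $\cB\psi_\varepsilon\geq0$. So \eqref{neg} yields
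\[
\gamma_1\|\psi_\varepsilon^-\|_2\leq\|\uN^q(a-a_\varepsilon)^+\|_2\longrightarrow0 .
\]
Therefore $\uN^qu^{1-q}\geq\uN$, that is, $u\geq\uN$. \qed

\subsection{Proof of Theorem \ref{t2}}

From now on $(A.0)$ holds and $q\in\IN$. Let $(\alpha,u)\in\cS$. Testing $(P_\alpha)$ with $u^{-q}$ and using $u\geq\uN$, we obtain
\begin{equation}\label{bound}
\alpha\int_{\bO}\uN^{1-q}\leq\alpha\int_{\bO}u^{1-q}=-\int_\Omega a-q\int_\Omega u^{-q-1}|\nabla u|^2<-\int_\Omega a .
\end{equation}
Thus $\alpha_s<\infty$. The IFT at $(0,\uN)$ shows that $\alpha_s>0$.

\begin{prop}\label{compact}
Every sequence $(\alpha_n,u_n)$ in $\cS$ has a subsequence which either converges in $\cS$ or satisfies
\[
\alpha_n\to0,\qquad\|u_n\|_\infty\to\infty,\qquad u_n/\|u_n\|_\infty\to1\ \text{ in }X.
\]
\end{prop}

\begin{proof}
The numbers $\mu_n:=\|u_n\|_\infty^{q-1}$ are bounded, since $u_n\geq\uN$. The functions $w_n:=u_n/\|u_n\|_\infty$ solve
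\[
-\Delta w_n=\mu_naw_n^q\ \text{ in }\Omega,\qquad\partial_\nu w_n=\alpha_nw_n\ \text{ on }\bO .
\]
By the $L^p$ estimates they are bounded in $W^{2,p}(\Omega)$ for every finite $p$. Along a subsequence, $\alpha_n\to\alpha$, $\mu_n\to\mu$ and $w_n\to w$ in $C^{1+\theta}(\Ob)$, where $w\geq0$ and $\max w=1$.

If $\mu>0$, then $w\geq\mu^{1/(1-q)}\uN$. If $\mu=0$, then $w$ is harmonic and $\partial_\nu w=\alpha w\geq0$. As $\int_{\bO}\partial_\nu w=0$, we get $\partial_\nu w=0$, whence $w\equiv1$ and $\alpha=0$. In both cases $w\in\Po$, so the Schauder estimates give $w_n\to w$ in $X$. These two cases are the two alternatives.
\end{proof}

It follows that $\cS\cap\{\alpha\geq\beta\}$ is compact for each $\beta>0$, and that the norms of $C(\Ob)$ and $X$ induce the same topology on $\cS$. In particular $(P_{\alpha_s})$ has a positive solution, say $u_s$.

\begin{prop}\label{lower}
The set $\cC_1:=\{(\alpha,u)\in\cS:\gamma_1(\alpha,u)\geq0\}$ is the graph of a continuous increasing map $\alpha\mapsto u_{1,\alpha}$ on $[0,\alpha_s]$, with $u_{1,0}=\uN$. Moreover:
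\begin{enumerate}
\item on $[0,\alpha_s)$ this map is $C^\infty$ and $\gamma_1(\alpha,u_{1,\alpha})>0$;
\item $\gamma_1(\alpha_s,u_{1,\alpha_s})=0$, and $u_{1,\alpha_s}=u_s$ is the only positive solution of $(P_{\alpha_s})$;
\item every $(\alpha,u)\in\cS\setminus\cC_1$ is unstable and satisfies $u>u_{1,\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{comp}, $\cC_1$ is the graph of an increasing map on a set $\Lambda\subseteq[0,\alpha_s]$ containing $0$, and $\uN=u_{1,0}\leq u_{1,\alpha}\leq u_s$ on $\Lambda$. Since $\cC_1$ is closed in $\cS$, it is compact by Proposition \ref{compact}. So $\Lambda$ is closed and the map is continuous.

Let $\alpha\in\Lambda$ with $\alpha<\alpha_s$. Proposition \ref{comp}(i), applied with $(\beta,v)=(\alpha_s,u_s)$, gives $\gamma_1(\alpha,u_{1,\alpha})>0$. By the IFT and the continuity of $\gamma_1$, the set $\Lambda$ contains a neighborhood of $\alpha$ in $[0,\infty)$, on which the map is $C^\infty$. Hence $\Lambda=[0,\alpha_s]$, and (i) holds.

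At $\alpha_s$ we must have $\gamma_1=0$, or the IFT would give positive solutions for some $\alpha>\alpha_s$. The rest of (ii), and (iii), follow from Proposition \ref{comp}(i).
\end{proof}

Next we treat the turning point. The first paragraph of the proof is the standard argument of \cite[Theorem 3.2]{CR73}.

\begin{prop}\label{fold}
A neighborhood of $(\alpha_s,u_s)$ in $\cS$ is a $C^\infty$ curve $\cC_3=\{(\alpha(t),u(t)):|t|<t_0\}$, open in $\cS$, such that
\[
(\alpha(0),u(0))=(\alpha_s,u_s),\qquad\alpha'(0)=0>\alpha''(0),\qquad u'(t)\in\Po,
\]
and $t\alpha'(t)<0$ for $t\neq0$. It lies on $\cC_1$ precisely for $t\leq0$. For $\alpha<\alpha_s$ close to $\alpha_s$, problem $(P_\alpha)$ has exactly two positive solutions.
\end{prop}

\begin{proof}
Linearize at $(\alpha_s,u_s)$, where $\gamma_1=0$, and put $G(\alpha,u):=\big(F(\alpha,u),\int_\Omega\phi_1(u-u_s)\big)$. The derivative of $G$ at this point,
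\[
(\beta,\psi)\longmapsto\Big(\cL\psi,\ \cB\psi-\beta u_s,\ \int_\Omega\phi_1\psi\Big),
\]
is Fredholm of index zero from $\R\times X$ to $Y\times\R$. If $(\beta,\psi)$ is in its kernel, then \eqref{green} gives $\beta=0$, so $\psi$ is a multiple of $\phi_1$ and therefore zero. Thus $G$ is a local diffeomorphism, and the nearby solutions form the curve $(\alpha(t),u(t)):=G^{-1}(0,0,t)$. The derivative maps $(0,\phi_1)$ to $(0,0,1)$, so $\alpha'(0)=0$ and $u'(0)=\phi_1$.

Now let $h_t:=u_s^q\,u(t)^{1-q}$. Inserting \eqref{id2} into \eqref{green}, we get
\[
(\alpha_s-\alpha(t))\int_{\bO}\phi_1h_t=q\int_\Omega\phi_1h_t\left|\nabla\log\frac{u(t)}{u_s}\right|^2 .
\]
Dividing by $t^2$ and letting $t\to0$ gives
\[
-\frac{\alpha''(0)}{2}\int_{\bO}\phi_1u_s=q\int_\Omega\phi_1u_s\left|\nabla\frac{\phi_1}{u_s}\right|^2 .
\]
The right-hand side is positive, because $\cL\phi_1=0$ and $\cL u_s\not\equiv0$ show that $\phi_1/u_s$ is not constant. So $\alpha''(0)<0$. For small $t_0$ we then have $u'(t)\in\Po$, and $t\alpha'(t)<0$ if $t\neq0$.

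By compactness and Proposition \ref{lower}(ii), all points of $\cS$ with $\alpha$ close to $\alpha_s$ lie on this curve. Each such $\alpha<\alpha_s$ therefore carries exactly two positive solutions, one with $t<0$ and a larger one with $t>0$. The smaller is $u_{1,\alpha}$, by Proposition \ref{lower}(iii). It only remains to decrease $t_0$.
\end{proof}

We now rescale. Let $\langle u\rangle$ denote the mean of $u$ over $\bO$, let $E:=\{z\in X:\langle z\rangle=0\}$, and define
\[
\Phi:\cS\to(0,\infty)\times E,\qquad\Phi(\alpha,u):=\Big(\langle u\rangle^{q-1},\ \frac{u}{\langle u\rangle}-1\Big).
\]
By Proposition \ref{compact}, the set
\[
\Sigma:=\Phi(\cS)\cup\{(0,0)\}
\]
is compact. So there is $\delta\in(0,1)$ such that $1+z>\delta$ for all $(\lambda,z)\in\Sigma$. Fix $f\in C^\infty(\R)$ with $f(s)=s^q$ for $s\geq\delta$. For $z\in E$ put
\[
m(z):=-\frac1{|\bO|}\int_\Omega af(1+z),
\]
and let $T(z)$ be the unique solution $y\in E$ of the Neumann problem
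\[
-\Delta y=af(1+z)\ \text{ in }\Omega,\qquad\partial_\nu y=m(z)(1+z)\ \text{ on }\bO .
\]
The compatibility condition holds because $\langle1+z\rangle=1$. By the Schauder estimates, the same formulas define a $C^\infty$ map from $\{z\in C^{1+\theta}(\Ob):\langle z\rangle=0\}$ into $E$. Hence $T:E\to E$ is $C^\infty$ and compact. Note that $m(0)>0$ by $(A.0)$.

Let $Z:=\{(\lambda,z)\in[0,\infty)\times E:z=\lambda T(z)\}$. We claim that
\begin{equation}\label{Sigma}
\Sigma=\{(\lambda,z)\in Z:\ 1+z>\delta,\ m(z)\geq0\},
\end{equation}
and that $\Phi$ is a homeomorphism onto $\Sigma\setminus\{(0,0)\}$ with inverse
\begin{equation}\label{inv}
\alpha=\lambda m(z),\qquad u=\lambda^{-\frac1{1-q}}(1+z).
\end{equation}
Indeed, the only point of $Z$ with $\lambda=0$ is $(0,0)$. Let $\lambda>0$ and $w:=1+z>\delta$. Then $u=\lambda^{-1/(1-q)}w$ solves $(P_\alpha)$ if and only if
\[
-\Delta w=\lambda af(w)\ \text{ in }\Omega,\qquad\partial_\nu w=\alpha w\ \text{ on }\bO .
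\]
Integration forces $\alpha=\lambda m(z)$, and with this value of $\alpha$ the system says that $z=\lambda T(z)$. This proves the claim.

\begin{prop}\label{upper}
For small $\lambda_0>0$, the set $\Gamma:=\Sigma\cap\{\lambda\leq\lambda_0\}$ is an arc on which $m>0$, and $\cC_2:=\Phi^{-1}(\Gamma\setminus\{(0,0)\})$ is the graph of a decreasing $C^\infty$ map $\alpha\mapsto u_{2,\alpha}$ on an interval $(0,\overline\alpha]\subset(0,\alpha_s)$. Moreover:
\begin{enumerate}
\item $\alpha^{\frac1{1-q}}u_{2,\alpha}\to m(0)^{\frac1{1-q}}$ in $X$ as $\alpha\to0^+$;
\item $u_{2,\alpha}>u_{1,\alpha}$, and $u_{2,\alpha}$ is unstable;
\item $\cC_2\cap\{\alpha<\overline\alpha\}$ is open in $\cS$;
\item for small $\alpha>0$, the only positive solutions of $(P_\alpha)$ are $u_{1,\alpha}$ and $u_{2,\alpha}$.
\end{enumerate}
\end{prop}

\begin{proof}
By the IFT, the solutions of $z=\lambda T(z)$ near $(0,0)$ form a $C^\infty$ curve $z=z(\lambda)$ with $z(0)=0$. For small $\lambda\geq0$ we have $1+z(\lambda)>\delta$ and $m(z(\lambda))>0$, so these points lie in $\Sigma$ by \eqref{Sigma}. Since $\Sigma$ is compact and meets $\{\lambda=0\}$ only at $(0,0)$, it has no other points with $\lambda$ small. Thus $\Gamma=\{(\lambda,z(\lambda)):0\leq\lambda\leq\lambda_0\}$. Along this arc, \eqref{inv} gives
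\[
\frac{d\alpha}{d\lambda}\to m(0)>0,\qquad
\frac{\lambda}{u}\frac{du}{d\lambda}=-\frac1{1-q}+\frac{\lambda z'(\lambda)}{1+z(\lambda)}\to-\frac1{1-q},\qquad u\to\infty
\]
as $\lambda\to0^+$, uniformly on $\Ob$. For small $\lambda_0$ we may therefore take $\alpha$ as the parameter, and $u$ is then decreasing and satisfies $u>u_s$. With Proposition \ref{lower}, this gives $\overline\alpha<\alpha_s$ and (ii). Assertion (i) follows from \eqref{inv}. The set in (iii) is $\{(\alpha,u)\in\cS:\langle u\rangle^{q-1}<\lambda_0\}$, which is open.

For (iv), let $(\alpha_n,u_n)\in\cS$ with $\alpha_n\to0$. By Proposition \ref{compact}, along a subsequence either $u_n\to\uN$ or $\langle u_n\rangle\to\infty$. In the first case $\gamma_1(\alpha_n,u_n)>0$ for large $n$, so these points lie on $\cC_1$. In the second case they eventually lie on $\cC_2$.
\end{proof}

\begin{prop}\label{component}
The curves $\cC_1$ and $\cC_2$ lie in the same connected component of $\cS$. Consequently $(P_\alpha)$ has at least two positive solutions for every $\alpha\in(0,\alpha_s)$.
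\end{prop}

\begin{proof}
By \eqref{Sigma}, $Z$ is the union of the three closed sets
\[
\Gamma,\qquad\Sigma':=\Sigma\cap\{\lambda\geq\lambda_0\},\qquad Z':=Z\setminus\{1+z>\delta,\ m(z)>0\}.
\]
The sets $\Gamma$ and $Z'$ are disjoint, and $\Gamma$ meets $\Sigma'$ only at $p_0:=\Phi(\overline\alpha,u_{2,\overline\alpha})$. The points of $\Sigma'\cap Z'$ are those of $\Sigma$ with $m(z)=0$. They correspond to $\alpha=0$ by \eqref{inv}, so the only one is $p_1:=\Phi(0,\uN)$. Hence we obtain a continuous map $\rho:Z\to\Sigma'$ by setting
\[
\rho=p_0\ \text{ on }\Gamma,\qquad\rho=\mathrm{id}\ \text{ on }\Sigma',\qquad\rho=p_1\ \text{ on }Z'.
\]
Theorem A provides an unbounded connected set $K\subset Z$ containing $(0,0)$. Since $\Sigma$ is bounded, $K$ meets $Z'$. So $\rho(K)$ is connected and contains $p_0$ and $p_1$, and $\Phi^{-1}(\rho(K))$ is a connected subset of $\cS$ that meets both $\cC_2$ and $\cC_1$.

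Suppose that $u_{1,\beta}$ were the only positive solution of $(P_\beta)$ for some $\beta\in(0,\alpha_s)$. By Proposition \ref{lower}, the subsets $\{\alpha\leq\beta,\ \gamma_1\leq0\}$ and $\{\alpha<\beta,\ \gamma_1<0\}$ of $\cS$ would coincide. This set would be closed and open, would meet $\cC_2$, and would miss $\cC_1$. That contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\cC_1':=\cC_1\cup\cC_3$. Propositions \ref{lower} and \ref{fold} give (i). They also show that $\cC_1'=\{\gamma_1>0\}\cup\cC_3$ is open in $\cS$. Since $\Po$ is open in $C(\Ob)$, this fact and Proposition \ref{upper} give (ii). Proposition \ref{component} gives (iii).
\end{proof}

\begin{rem}
By Propositions \ref{comp}(ii) and \ref{compact}, the component $\cC_*$ is closed in $[0,\alpha_s]\times C(\Ob)$ and stays away from $u=0$. It meets $\{\alpha=0\}$ only at $(0,\uN)$, and it is unbounded only as $\alpha\to0^+$.
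\end{rem}

\section{Proof of Theorem \ref{t3}}\label{s4}

Let $J:=(0,\min\{\alpha_s,\sigma_2\})$. The following application of Picone's identity replaces the study of indefinite eigenvalue problems in \cite[Section 4]{II}.

\begin{prop}\label{nondeg}
Every $(\alpha,u)\in\cS$ with $\alpha\in J$ is nondegenerate.
\end{prop}

\begin{proof}
For $\psi\in X$ we have $\nabla u\cdot\nabla(\psi^2/u)=|\nabla\psi|^2-u^2|\nabla(\psi/u)|^2$. Testing $(P_\alpha)$ with $\psi^2/u$ therefore gives
\[
\int_\Omega au^{q-1}\psi^2\leq\int_\Omega|\nabla\psi|^2-\alpha\int_{\bO}\psi^2 .
\]
Together with \eqref{steklov}, this shows that
\begin{equation}\label{pos}
Q(\psi)\geq(1-q)\Big(1-\frac{\alpha}{\sigma_2}\Big)\int_\Omega|\nabla\psi|^2>0\qquad\text{for }\psi\in E\setminus\{0\}.
\end{equation}
Suppose that $\psi_0\neq0$ is in the kernel of $(\cL,\cB)$. Then $\gamma_1\leq0$, and $\gamma_1\neq0$ by Proposition \ref{lower}. So $\phi_1$ and $\psi_0$ are linearly independent, and $Q(\psi_0+c\phi_1)=c^2\gamma_1\leq0$ for all $c\in\R$. Choosing $c$ with $\langle\psi_0+c\phi_1\rangle=0$ contradicts \eqref{pos}.
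\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The projection $\cS\cap\{\alpha\in J\}\to J$ is proper by Proposition \ref{compact}, and it is a local homeomorphism by Proposition \ref{nondeg}. It is therefore a finite covering of an interval, with two sheets by Proposition \ref{upper}(iv). So $\cS\cap\{\alpha\in J\}$ consists of two disjoint $C^\infty$ graphs over $J$, one of which lies on $\cC_1$. This proves the first assertion. By \eqref{bound}, condition \eqref{hip} implies $\alpha_s\leq\sigma_2$.

(i) Now $J=(0,\alpha_s)$, and each of $(P_0)$ and $(P_{\alpha_s})$ has just one positive solution. So the second graph is $\cS\setminus\cC_1$. It contains $\cC_2$ and the half $t>0$ of $\cC_3$, which joins it smoothly to $\cC_1$.

(ii) We show that a nontrivial solution $u$ of $(P_\alpha)$ is positive, by the argument of \cite[Section 2]{I}. If $u$ vanished in $\Omega_+^a$, it would be subharmonic and zero on $\bO$, hence trivial. So there is $\zeta\in C_c^\infty(\Omega_+^a)$ with $0\leq\zeta\leq u$ and $\zeta\not\equiv0$. Let $g(x,s):=a(x)\tau^q+\tau$, where $\tau:=\min\{s^+,u(x)\}$. Since $g$ is bounded and continuous, the functional
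\[
I(v):=\frac12\int_\Omega\big(|\nabla v|^2+v^2\big)-\int_\Omega\int_0^{v(x)}g(x,s)\,ds\,dx
\]
has a minimizer $v$ in $H^1(\Omega)$. As $q<1$, we have $I(t\zeta)<0$ for small $t>0$, so $v\not\equiv0$. In the weak sense,
\[
-\Delta v+v=g(x,v),\quad\partial_\nu v=0,\qquad\text{while}\qquad-\Delta u+u=g(x,u),\quad\partial_\nu u\geq0 .
\]
Testing the first problem with $v^-$, and the difference of the two with $(v-u)^+$, gives $0\leq v\leq u$. Thus $v$ is a nontrivial solution of $(P_0)$, classical by elliptic regularity. Since $q\in\AN$, it is positive, and so is $u$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \textit{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{Am} H. Amann, \textit{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976), 620--709.

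\bibitem{BPT} C. Bandle, M. A. Pozio, A. Tesei, \textit{Existence and uniqueness of solutions of nonlinear Neumann problems}, Math. Z. \textbf{199} (1988), 257--278.

\bibitem{CT} J. Chabrowski, C. Tintarev, \textit{An elliptic problem with an indefinite nonlinearity and a parameter in the boundary condition}, NoDEA Nonlinear Differential Equations Appl. \textbf{21} (2014), 519--540.

\bibitem{CR73} M. G. Crandall, P. H. Rabinowitz, \textit{Bifurcation, perturbation of simple eigenvalues, and linearized stability}, Arch. Rational Mech. Anal. \textbf{52} (1973), 161--180.

\bibitem{CR75} M. G. Crandall, P. H. Rabinowitz, \textit{Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 207--218.

\bibitem{DS} M. Delgado, A. Su\'arez, \textit{On the uniqueness of positive solution of an elliptic equation}, Appl. Math. Lett. \textbf{18} (2005), 1089--1093.

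\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, \textit{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489; arXiv:1208.2342.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{I} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Nonnegative solutions of an indefinite sublinear Robin problem I: positivity, exact multiplicity, and existence of a subcontinuum}, arXiv:1901.04019.

\bibitem{II} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Nonnegative solutions of an indefinite sublinear Robin problem II: local and global exactness results}, arXiv:2001.09315.

\bibitem{KRU} U. Kaufmann, H. Ramos Quoirin, K. Umezu, \textit{Uniqueness and sign properties of minimizers in a quasilinear indefinite problem}, arXiv:2001.11318.

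\bibitem{Ra} P. H. Rabinowitz, \textit{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\end{thebibliography}

\end{document}
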